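\documentclass[aps,prd,preprint,eqsecnum,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb}

\def\eqn#1{eq.~(\ref{#1})}
\def\eqns#1#2{eqs.~(\ref{#1}) and (\ref{#2})}
\def\sect#1{section~\ref{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\zb}{(1-z)}
\newcommand{\cP}{{\cal P}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{Factorization of Subleading Poles in the Numerical Unitarity Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-energy insertions give two-loop integrands doubled propagators. No
factorization into tree amplitudes has been known for the accompanying
subleading poles, and numerical unitarity obtains them from enlarged linear
systems. We show that they factorize up to surface terms in every massless
theory without non-derivative cubic scalar couplings, in particular in QCD and
gravity. The subleading pole is a splitting kernel times the cut with one loop
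fewer, minus subtraction terms, averaged over one momentum fraction. The formula
holds in $D$ dimensions, at any multiplicity and loop order, for any bubble that
sits on an edge of a well-defined cut. At two loops it leads to a complete
algorithm, planar or not, with no doubled propagators and no linear system that
couples two diagrams. Counterexamples show that the surface terms and the
restriction on the couplings are both necessary.
\end{abstract}

\maketitle

\section{Introduction}

The unitarity method~\cite{Unitarity} rests on the factorization of integrands
into tree amplitudes, and its numerical version~\cite{NumUnitarity,Caravel} uses
this property to fit the numerators of a multi-loop integrand one diagram at a
time. The pattern breaks when a bubble is inserted on an internal line. The
propagator of that line is then doubled. Its double pole is a product of trees,
but the simple pole underneath has no cut of its own. Abreu, Febres Cordero, Ita,
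Jaquier and Page~\cite{Subleading} recover this subleading pole by releasing the
propagator and fitting several numerators together on the resulting cut. They
leave open whether it can be written directly in terms of on-shell trees.

Later work has gone around this question. The program {\sc Caravel} uses the same
enlarged systems, since no generic factorization was available~\cite{Caravel}.
With analytic expressions for the lower cuts, the subleading terms can be read
off in a global integrand basis~\cite{GlobalBases} or kept implicitly in a sum
over planar cuts~\cite{Moebius}. Residue and division methods for raised
propagators~\cite{Residues} also need analytic input. At the level of Feynman
diagrams, the double pole can be canceled by local counterterms~\cite{Baumeister}
or by symmetrizing the self-energy~\cite{LocalFact}.

In this article we answer the question for massless theories. Up to terms that
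integrate to zero, the subleading pole is fixed by configurations in which the
two momenta in the bubble are collinear, and there it factorizes. The result,
\eqn{eq:main}, is a cut equation built from finite on-shell trees. We then show
that the discarded terms are never needed, not even as subtractions in lower
cuts. This removes doubled propagators from the two-loop hierarchy. For the
four-gluon bubble-box diagram, systems with 81 and 181 unknowns are replaced by
systems with 6 and 15.

Several ingredients are known. These are the tensor reduction of a
subloop~\cite{PV}, the discrete projection of subtracted two-particle
cuts~\cite{BlackHat}, and the relation between self-energies and splitting
kernels~\cite{KramerSoper}. Collinear limits of cuts have been used to derive
splitting amplitudes, to study the beta function and to constrain supersymmetric
integrands~\cite{CollinearCuts}. Ordinary collinear factorization is not enough
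for our purpose, because it fails when the bubble ends on a four-point tree, as
it does for the bubble-box diagram. We treat this case as well.

In Section~\ref{sec:theory} we derive the factorization formula and the two-loop
algorithm. Section~\ref{sec:applications} gives the kernels of QCD and gravity,
works out the bubble-box hierarchy and presents the counterexamples. We conclude
in Section~\ref{sec:conclusions}.

\section{Subleading poles from products of trees}\label{sec:theory}

We first consider one bubble in a diagram of arbitrary loop order. We specialize
to two loops in \sect{sec:algorithm}.

\subsection{Diagrams and cut equations}

We consider a local, Lorentz-invariant theory of massless particles, and assume
that \emph{every three-point amplitude vanishes when its momenta are collinear}.
As shown in \sect{sec:kernels}, this excludes only non-derivative couplings of
three scalars. External momenta are generic and, like the external states,
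four-dimensional. Loop momenta and loop states are $D$-dimensional. We argue at
integer $D\ge6$ and continue the rational dependence on $D$ as usual. A bar
denotes the four-dimensional part of a momentum. Trees $A$ include color and are
normalized so that a residue is the plain state sum of a product of two trees.
Everything applies equally to color-ordered amplitudes.

Our starting point is the integrand decomposition of
refs.~\cite{Subleading,Caravel}. Each diagram $\Gamma$ has inverse propagators
$\rho_i$ and a polynomial numerator $N(\Gamma)$ that respects its symmetries.
Scaleless diagrams are dropped. On the phase space of $\Gamma$, where all its
edges are on shell, the numerators obey the cut equation
\begin{equation}\label{eq:cut}
R(\Gamma)\equiv\sum_{\rm states}\prod_{v\in\Gamma}A_v
=\sum_{\Gamma'\ge\Gamma}\frac{N(\Gamma')}{\prod_{i\in\Gamma'\setminus\Gamma}\rho_i}
\end{equation}
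wherever no propagator of the trees $A_v$ vanishes. The sum runs over $\Gamma$
and its ancestors, that is, over all ways of expanding its vertices by edges that
carry loop momentum.

Let $\Gamma$ contain a \emph{bubble}: two edges with momenta $k_1=k$ and
$k_2=P-k$ that join the same two vertices, where $P$ depends on the other loop
momenta. We call these vertices the \emph{ends}, $L$ and $R$, and write
$\rho=P^2$. Replacing the bubble by a single edge of momentum $P$ gives a diagram
$\gamma$ with one loop fewer. We work near a \emph{regular} point of the phase
space of $\gamma$, defined by three conditions:
\begin{itemize}
\item[(i)] No propagator of the trees of $\gamma$ vanishes.
\item[(ii)] If an end has three legs in $\gamma$, their momenta are not collinear.
\item[(iii)] The point lies on a holomorphic curve, parametrized by $\rho$, along
which the other edges of $\gamma$ stay on shell.
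\end{itemize}
If $\Gamma$ has two loops, then $\gamma$ is a one-loop diagram with at most five
independent propagators, and a generic point is regular.

We split the right-hand side of \eqn{eq:cut} as
\begin{equation}\label{eq:X}
R(\Gamma)=X+S\,,
\end{equation}
where $X$ collects the terms in which $k_1$ and $k_2$ still form a bubble. The
propagators in $X$ do not depend on $k$, so $X$ is a polynomial in $k$. It has at
most a double pole at $\rho=0$, one power coming from each end. Its simple pole
is the subleading pole. The corresponding diagram has no cut equation, because
the tree at one of its ends diverges.

\subsection{Averaging over the bubble}

For a polynomial $f(k)$, let $\av f$ be its average over the sphere
$k^2=(P-k)^2=0$. Odd moments of $k-P/2$ vanish. Even moments are, up to
$D$-dependent factors, symmetrized products of
\begin{equation}\label{eq:moments}
\av{(k-P/2)^\mu(k-P/2)^\nu}=\frac{P^\mu P^\nu-\rho\,\eta^{\mu\nu}}{4(D-1)}\,.
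\end{equation}
Hence $\av f$ is a polynomial in $P$. Moreover,
\begin{equation}\label{eq:surface}
\int d^Dk\,\frac{f-\av f}{k^2(P-k)^2}=0\,.
\end{equation}
Indeed, under the integral $f$ may be averaged over the rotations that fix $P$.
The result depends on $k$ only through the two inverse propagators, and any term
proportional to one of them is scaleless. So $X$ and $\av X$ differ by a surface
term.

We need a second form of the average. With a null vector $n$ we write
\begin{equation}\label{eq:sudakov}
k=zP+\lambda\kappa+(1-2z)\frac{\rho\,n}{2P\cdot n}\,,\qquad
\rho=\lambda^2\,,\qquad \kappa^2=-z\zb\,,
\end{equation}
where $\kappa$ is transverse to $P$ and $n$. Then $\av f=\av{\av f_\perp}_z$. Here
$\av{\cdot}_\perp$ averages over the direction of $\kappa$, and $\av{\cdot}_z$
averages over $0<z<1$ with weight $[z\zb]^{(D-4)/2}$. In particular,
\begin{equation}\label{eq:zmoments}
\av z_z=\frac12\,,\qquad \av{z\zb}_z=\frac{D-2}{4(D-1)}\,.
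\end{equation}

\subsection{Factorization of the subleading pole}\label{sec:factorization}

We send $\lambda\to0$ in \eqn{eq:sudakov} at fixed generic $z$ and $\kappa$. The
other loop momenta follow the curve in (iii), and $\kappa$ has fixed components
in a transverse frame holomorphic in $\rho$. Thus $k=zP+\lambda\kappa+\cO(\lambda^2)$,
while all momenta outside the bubble move only at $\cO(\lambda^2)$. We call
$\lambda=0$ the \emph{collinear point}, and use light-cone states with reference
vector $n$, which are regular there.

\subsubsection{Limit of the trees}

We first list the channels of an end tree that vanish at the collinear point. By
(i), the only one that keeps $k_1$ and $k_2$ together is $\rho$. A channel that
separates them has the form $(k+K)^2$, where $K$ and $-P-K$ are sums over
complementary nonempty sets of the other legs. At the collinear point it equals
\begin{equation}
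z\,(P+K)^2+\zb\,K^2\,.
\end{equation}
For generic $z$ this vanishes only if $K^2=(P+K)^2=0$, and by (i) both sets are
then single legs. The end is therefore a four-point tree, which we call a
\emph{corner}. If $p$ is one of its other two legs, its two corner channels $c$
behave as
\begin{equation}
t_c=\lambda\,\tau_c(\kappa)+\cO(\lambda^2)\,,\qquad \tau_c(\kappa)=\pm2\kappa\cdot p\,.
\end{equation}
At $\rho=0$ we have $p\cdot P=0$. By (ii), the transverse part of $p$ is then a
nonzero null vector, so the linear form $\tau_c$ is not zero.

No tree diagram contains two channels of a four-point tree. We can thus write
\begin{equation}
A_L=\frac{f_0}{\rho}+\sum_c\frac{f_c}{t_c}\,,
\end{equation}
with $f_0$ and $f_c$ regular, the sum being absent unless $L$ is a corner. On
$t_c=0$, $f_c$ is a state sum of two three-point amplitudes. We denote its value
at the collinear point by $Z_c$.

To expand $f_0$, note that its term of order $\lambda$ is a linear form in
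$\kappa$. It is therefore fixed by its values on null transverse vectors, which
span the transverse space. For null $\kappa$, the line $k=zP+\lambda\kappa$, with
all other momenta held at the collinear point, is on shell and has $\rho=0$.
Along this line $f_0$ is a residue,
\begin{equation}
f_0=\sum_h A_3(k_1,k_2,P^h)\,\hat A_L^h\,,
\end{equation}
where $\hat A_L$ is the tree of $\gamma$ at $L$ and $h$ labels the states of the
edge $P$. By our assumption on the theory,
$A_3=\lambda V_L^h(\kappa)+\cO(\lambda^2)$, which defines the linear form $V_L^h$.
Returning to \eqn{eq:sudakov}, we obtain
\begin{equation}\label{eq:tree}
A_L=\frac1\lambda\Big[\sum_hV_L^h(\kappa)\,\hat A_L^h
+\sum_c\frac{Z_c}{\tau_c(\kappa)}\Big]+\cO(1)\,,
\end{equation}
and likewise at $R$. The first term is the usual splitting amplitude. The second
is of the same order, and is the reason why ordinary collinear factorization
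fails at a corner.

The other trees are regular, so
\begin{equation}\label{eq:Rlimit}
\lim_{\lambda\to0}\lambda^2R(\Gamma)=R_0(\kappa)
+\sum_c\frac{R_c(\kappa)}{\tau_c(\kappa)}
+\sum_{c,d}\frac{R_{cd}}{\tau_c(\kappa)\tau_d(\kappa)}\,.
\end{equation}
Here $R_0$ is the product of trees with $V\hat A$ at both ends, $R_c$ has $Z_c$ at
one end and $V\hat A$ at the other, and $R_{cd}$ has $Z_c$ at $L$ and $Z_d$ at
$R$. The single sum runs over the corner channels of both ends.

\subsubsection{Limit of the subtraction terms}

Each term of $S$ has at most one vanishing propagator from each end. No term has
$\rho$ from both ends, since it would then belong to $X$. Collecting terms gives
\begin{equation}\label{eq:S}
S=\frac{S_0}{\rho}+\sum_c\frac{S_c}{\rho\,t_c}
+\sum_{c,d}\frac{S_{cd}}{t_c\,t_d}+\cO(1/\lambda)\,.
\end{equation}
The functions $S_0$, $S_c$ and $S_{cd}$ are sums of ancestor numerators divided
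by propagators that do not vanish at the collinear point.

Let $\Gamma_{cd}$ be the ancestor with the two extra edges $t_c$ and $t_d$. Let
$\Gamma_c$ be the one with $t_c$ at one end and $\rho$ at the other. The collinear
point lies on the phase space of both, and all their trees are finite there. The
right-hand sides of their cut equations are exactly $S_{cd}$ and $S_c$. At the
collinear point we therefore have $S_{cd}=R_{cd}$. We also have $S_c=0$, because
$R(\Gamma_c)$ contains the factor $A_3(k_1,k_2,P)$. It follows that
$S_c=\lambda\,\kappa\cdot\partial_kS_c+\cO(\lambda^2)$.

Subtracting \eqn{eq:S} from \eqn{eq:Rlimit}, the double sums cancel and we find
\begin{equation}\label{eq:Xlimit}
\lim_{\lambda\to0}\lambda^2X=R_0(\kappa)-\sigma(z)\,,
\end{equation}
with
\begin{equation}\label{eq:sigma}
\sigma(z)=\Big[S_0+\sum_c
\frac{\kappa\cdot\partial_kS_c-R_c(\kappa)}{\tau_c(\kappa)}\Big]_{k=zP}\,.
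\end{equation}
The derivative acts only on ancestor numerators and their propagators, never on a
tree amplitude.

As the notation indicates, $\sigma$ does not depend on $\kappa$. To see this, take
$\kappa$ null with $\tau_c(\kappa)=0$. The whole line $k=zP+\lambda\kappa$ then lies
on the phase space of $\Gamma_c$, where $S_c=R(\Gamma_c)$. Differentiating at
$\lambda=0$ gives $\kappa\cdot\partial_kS_c=R_c(\kappa)$. The hyperplane $\tau_c=0$ is
the sum of a null line and a nondegenerate space of dimension $D-4\ge2$, so it is
spanned by null vectors. The numerator in \eqn{eq:sigma} is linear in $\kappa$ and
vanishes on this hyperplane. It is therefore a multiple of $\tau_c$.

\subsubsection{The residue}

Since $\rho^2X$ is a polynomial in $k$ with coefficients holomorphic in $\rho$, we
can expand it as $x_0+\lambda x_1+\lambda^2x_2+\dots$, where each $x_i$ is a
polynomial in $z$ and $\kappa$. By \eqn{eq:Xlimit}, $x_0=x_1=0$ and
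$x_2=R_0-\sigma$. We may average this expansion term by term. Define the kernel
\begin{equation}\label{eq:kernel}
\cP^{hh'}(z)=\Big\langle\sum_{\text{states of }k_1,k_2}
V_L^h(\kappa)\,V_R^{h'}(\kappa)\Big\rangle_\perp\,,
\end{equation}
which depends only on the three-point amplitudes. We conclude that $\av X$ has no
double pole, and that its simple pole is
\begin{equation}\label{eq:main}
\boxed{\;\lim_{\rho\to0}\rho\,\av X=\bar R(\gamma)\equiv
\Big\langle\sum_{\rm states}\cP(z)\prod_{v\in\gamma}A_v-\sigma(z)\Big\rangle_z\;}
\end{equation}
where $\cP$ is inserted on the edge $P$. All trees in this formula are evaluated
on shell at $\rho=0$, and all are finite. The term $\sigma$ is the analog of the
ancestor subtractions in an ordinary cut equation.

If $X$ has degree $r$ in $k$, the expression in brackets is a polynomial of degree
at most $r$ in $z$, because it equals $\av{x_2}_\perp$. Its average is then a finite
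sum over $r+1$ values of $z$. The trees of $\gamma$ do not depend on $z$ and are
computed once.

\subsection{A two-loop hierarchy without doubled propagators}\label{sec:algorithm}

Equation~(\ref{eq:main}) determines the subleading pole only up to surface terms.
Normally these would still have to be subtracted from lower cuts. We now show
that at two loops this can be avoided.

\subsubsection{Bubble diagrams}

A two-loop diagram either factorizes or consists of three strands joining two
vertices. We call it a \emph{bubble diagram} if two strands are single edges. Only
bubble diagrams have repeated propagators, and they are never ancestors of the
other diagrams. The numerators of all other diagrams thus follow from
\eqn{eq:cut} in the usual way, and we treat them as known.

We orient the third strand of a bubble diagram. Its propagators are $\rho^a$, with
$a=0,1,2$, and a set $J$ of propagators $\rho_j=(P+K_j)^2$ with $K_j\ne0$. We call
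this diagram $\Gamma_J^a$, adding together the two positions of the edge $\rho$
when $a=1$. For $|J|=1$ and $a=0$ it is a \emph{sunrise}. We sum over all other
bubble diagrams, in both orientations, as indicated by a prime:
\begin{equation}
B={\sum_{J,a}}'\frac{N(\Gamma_J^a)}{\rho^a\prod_{j\in J}\rho_j}\,.
\end{equation}
Their contribution to the amplitude is $\frac14\int B/[k^2(P-k)^2]$, the factor
accounting for the two orientations and for the exchange of $k_1$ and $k_2$. By
\eqn{eq:surface} we may replace $B$ by $\av B$, which is a one-loop integrand in
$P$. Dividing its numerators by the propagators gives, up to scaleless terms,
\begin{equation}\label{eq:n}
\av B=\sum_{J,a}\frac{n_J^a}{\rho^a\prod_{j\in J}\rho_j}\,.
\end{equation}
Each $n_J^a$ is a polynomial in the components of $\bar P$ left free by the
on-shell conditions of its propagators, so it is fixed by its on-shell values. We
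use the same basis for both orientations of a diagram. The division also produces
sunrise terms, to which we return below.

Let $X_J$ be the function $X$ for $\Gamma=\Gamma_J^0$, and let $\gamma_J$ be the
corresponding one-loop diagram. A term proportional to $\rho_j$ with $j\in J$
vanishes on the phase space of $\Gamma_J^0$, and after the division it no longer
belongs to a set containing $J$. Every other step of the division preserves the
sum over such sets. Hence, on this phase space,
\begin{equation}\label{eq:Xn}
\av{X_J}=\sum_{J'\supseteq J}\sum_a
\frac{n_{J'}^a}{\rho^a\prod_{j\in J'\setminus J}\rho_j}\qquad(|J|\ge2)\,.
\end{equation}
For $|J|=1$ the two sides differ by the average of the sunrise numerator, which
has no pole.

By \sect{sec:factorization}, the left-hand side has no double pole in $\rho$.
Descending induction on $J$ then gives
\begin{equation}
n_J^2=0\qquad\text{for all }J\,.
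\end{equation}
Comparing simple poles, and then the remaining terms, we obtain
\begin{align}
n_J^1&=\bar R(\gamma_J)-\sum_{J'\supsetneq J}
\frac{n_{J'}^1}{\prod_{j\in J'\setminus J}\rho_j}\,,\label{eq:n1}\\
n_J^0&=\av{R(\Gamma_J^0)-S}-\frac{n_J^1}{\rho}-\sum_{J'\supsetneq J}
\frac{n_{J'}^0+n_{J'}^1/\rho}{\prod_{j\in J'\setminus J}\rho_j}
\qquad(|J|\ge2)\,,\label{eq:n0}
\end{align}
on the phase spaces of $\gamma_J$ and $\Gamma_J^0$, respectively. Every ancestor
that enters $\sigma$, and for $|J|\ge2$ every ancestor in $S$, has two strands with
more than one edge. Its numerator is therefore known. Working from larger to
smaller $J$, each equation determines a single one-loop numerator.

The average in \eqn{eq:n0} is also a finite sum. On shell, $X_J$ is a polynomial
in $\bar k$, since the extra-dimensional products are fixed by the on-shell
conditions. Let $r$ bound the degree in $\bar k$ of all bubble numerators. In QCD,
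Feynman-gauge power counting gives $r=2$, and five points suffice. A generic
diagonalization of the symmetric $5\times5$ matrix of second moments of
$(1,\bar k)$, known from \eqn{eq:moments}, writes it as
$\sum_{i=1}^5w_i(1,\bar k_i)(1,\bar k_i)^T$. Then
\begin{equation}\label{eq:five}
\av{X_J}=\sum_{i=1}^5w_i\,X_J(\bar k_i)\,,
\end{equation}
and only rational operations are needed to find $w_i$ and $\bar k_i$. For larger
$r$ one averages an interpolating polynomial.

\subsubsection{Sunrise diagrams}

The sunrise needs a separate argument. It contains three bubbles, and averaging
over one does not remove the surface terms of the other two.

Let its edges carry $k_1+k_2+k_3=Q$. Its phase space is the affine space
$\mathbb C^8$ of the $\bar k_l$. We write $\av\cdot_l$ for the average at fixed $k_l$,
and $F_l$ for the space of functions that are polynomials of degree at most $r$ at
fixed $\bar k_l$. For a polynomial $f$, let $\cI[f]$ be the sunrise integral with
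numerator $f$, divided by the scalar one. By \eqn{eq:surface},
$\cI[f]=\cI[\av f_l]$.

From the sunrise cut we subtract all non-bubble ancestors and, for each of the
three bubbles, the terms of \eqn{eq:n} that belong to proper ancestors. This gives
a function $Y$ that we can evaluate at any generic point. Let $B_l$ be the terms of
\eqn{eq:cut} from proper ancestors in which the two edges other than $k_l$ form a
bubble. Then $\av{B_l}_l$ equals the terms just subtracted for that bubble plus the
sunrise term $n^0(k_l)$ of \eqn{eq:n}. Therefore
\begin{equation}\label{eq:Y}
Y=W+\sum_{l=1}^3H_l\,,\qquad
W=N({\rm sunrise})+\sum_{l=1}^3n^0(k_l)\,,\qquad
H_l=B_l-\av{B_l}_l\,.
\end{equation}
The $H_l$ are unknown and have poles, but $H_l\in F_l$ and $\av{H_l}_l=0$. The
polynomial $W$ is a sum of polynomials $W_l\in F_l$, whose total degree we bound by
$M$. It is the complete sunrise numerator: the sunrise has symmetry factor
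$\frac16$, and the two orientations in \eqn{eq:n} contribute
$\frac12\cI[n^0]=\frac16\sum_l\cI[n^0(k_l)]$. We need $\cI[W]$.

For planar amplitudes, with $k_2$ the middle edge, $H_2$ is absent. Let $\Pi_1$ be
interpolation of degree $r$ in $\bar k_1$ at fixed $\bar k_3$, on fixed generic
nodes. Define $\Pi_3$ with the roles exchanged. The two operators commute, and a
Boolean sum of them~\cite{Gordon} gives
\begin{equation}\label{eq:planar}
\cI[W]=\cI\big[\av{\Pi_1Y}_3+\av{\Pi_3Y}_1-\Pi_1\Pi_3Y\big]\,.
\end{equation}
To check this, replace $Y$ by $f\in F_3$. Then $\Pi_1f=f$, the function $\Pi_3f$ is a
polynomial, and the last two terms cancel under $\cI$. What remains is
$\cI[\av f_3]$, which is zero for $f=H_3$ and $\cI[W_3]$ for $f=W_3$. The same holds
for $F_1$.

With all three bubbles present, there is still a finite weighted sum of point
values, $\omega$, such that
\begin{equation}\label{eq:omega}
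\omega[Y]=\cI[W]\,.
\end{equation}
It does not depend on the poles or the coefficients of the $H_l$. To construct it,
we take $M\ge4r+1$ and place all points on a lattice $\mathbb Z^8$ with generic
origin, which avoids the poles. Finite weighted sums on the lattice form the ring
of Laurent polynomials in the shift operators $T$. Let $I_l$ be the ideal generated
by $T-1$ for the shifts that preserve $\bar k_l$. Differences of order $r+1$
annihilate polynomials of degree $r$, so $I_l^{r+1}$ annihilates $F_l$. Any two of
the three families of shifts generate the lattice. Thus $\mathfrak m=I_l+I_m$ is
the same ideal for all $l\ne m$, and $\mathfrak m^{M+1}$ consists of the sums that
annihilate all polynomials of degree at most $M$.

For each $l$ we define a sum $\omega_l$ in two steps. We first compute $\av\cdot_l$ by
interpolation of degree $M$. We then apply a rule in $\bar k_l$ that reproduces
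$\cI$ up to degree $M$. Averaging does not raise the degree, so $\omega_l=\cI$ on
polynomials of degree at most $M$. Also $\omega_l[H_l]=0$. For
$\{l,m,n\}=\{1,2,3\}$ it follows that
\begin{equation}
\omega_l-\omega_1\in\mathfrak m^{4r+2}
\subset(I_l^{r+1}+I_m^{r+1})(I_l^{r+1}+I_n^{r+1})
\subset I_l^{r+1}+I_m^{r+1}I_n^{r+1}\,.
\end{equation}
For $l=2,3$ write $\omega_l-\omega_1=\alpha_l+\beta_l$ accordingly, and set
$\omega=\omega_1+\beta_2+\beta_3$. Now $\alpha_l$ annihilates $F_l$, and $\beta_l$
annihilates the other two spaces. So $\omega=\omega_l$ on $F_l$ for each $l$, and
$\omega[Y]=\sum_l\omega_l[W_l+H_l]=\cI[W]$. This proves \eqn{eq:omega}.

Altogether, the two-loop amplitude is
\begin{equation}\label{eq:amplitude}
{\cal A}={\cal A}_{\text{non-bubble}}
+\frac14\int{\sum_{J,\,a\le1}}'
\frac{n_J^a}{k^2(P-k)^2\,\rho^a\prod_{j\in J}\rho_j}
+\frac16\sum_{\rm sunrises}\int\frac{\omega[Y]}{k_1^2k_2^2k_3^2}\,.
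\end{equation}
No propagator is doubled, no bubble numerator depends on $k$, and each $n_J^a$
comes from its own equation.

\section{Applications to gauge theory and gravity}\label{sec:applications}

We now give the kernels explicitly, apply the algorithm to the main example of
ref.~\cite{Subleading}, and examine the limits of the factorization.

\subsection{Splitting kernels}\label{sec:kernels}

Consider a three-point amplitude at $k=zP+\kappa$ with $\kappa$ null. A boost along
$P$ rescales $P$ and leaves $z$, $\kappa$ and the light-cone states unchanged. An
amplitude of mass dimension $m$, not counting its coupling, is therefore
homogeneous of degree $m$ in $\kappa$. Our assumption fails only for $m=0$, which is
the non-derivative coupling of three scalars. Only amplitudes with $m=1$
contribute to $V$. Thus higher-dimensional operators do not change $\cP$, and in
pure Einstein gravity, where $m=2$, we have $\cP=0$. The subleading poles of
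gravity consist, up to surface terms, of subtraction terms alone.

In QCD, \eqn{eq:kernel} is $2g^2$ times the azimuthally averaged Altarelli--Parisi
kernel in $D$ dimensions, summed over the species of $k_1$ and $k_2$. From eqs.~(7)
and (14)--(17) of ref.~\cite{CataniGrazzini}, it is the unit matrix times
\begin{align}
\cP_g&=4g^2\Big\{C_A\Big[\frac1{z\zb}-2+z\zb\Big]
+n_fT_R\Big[1-\frac{4z\zb}{D-2}\Big]\Big\}\,,\label{eq:Pg}\\
\cP_q&=g^2C_F\Big[\frac4{z\zb}+D-10\Big]\,,
\end{align}
for a gluon and a quark on the edge $P$. The poles at $z=0,1$ must cancel against
those of $\sigma$, which provides a test for an implementation.

Two known results serve as checks. For a fermion bubble on a photon line, with no
external photons, we have $\sigma=0$. Including the symmetry factor,
\eqns{eq:zmoments}{eq:Pg} give $\frac12\av\cP_z=2e^2(D-2)/(D-1)$. This is the
coefficient of the scalar bubble in the $D$-dimensional vacuum polarization. For
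gluons, the polynomial part of $\frac12\cP_g$ averages at $D=4$ to
$-g^2(\frac{11}3C_A-\frac43n_fT_R)$, which is $-g^2\beta_0$.

\subsection{The bubble-box hierarchy}

Consider the planar four-gluon amplitude, and let $\gamma$ be the box with
propagators $P^2$, $(P+p_1)^2$, $(P+p_1+p_2)^2$ and $(P-p_4)^2$. Then $\Gamma$ is the
bubble-box diagram, labeled (h) in fig.~4 of ref.~\cite{Subleading}. The doubled
propagator appears in diagram (a) of that figure and the subleading pole in (e).
Both ends are corners. We have $S_0=0$, and the two functions $S_c$ are the
numerators of the penta-triangles (b) and (d). The subleading pole is thus given
by the one-loop box cut, the collinear limits of two penta-triangle cuts, and the
first derivatives of their numerators.

To compare sizes we use a monomial ansatz with Feynman-gauge power counting. The
total degree is at most the number of vertices, and the degree in $\bar k$ is at
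most two. Let $\theta=P\cdot w$, where the four-dimensional vector $w$ is orthogonal
to the external momenta and $w^2=1$. The numerators (a) and (e) depend on $\bar k$
and $\theta$, and (h) depends also on $\rho$. There are 1, 4 and 10 monomials in
$\bar k$ of degree 0, 1 and 2, so the numbers of unknowns are
\begin{equation}
\text{(a)}:\ 7+24+50=81\,,\quad
\text{(e)}:\ 6+20+40=66\,,\quad
\text{(h)}:\ 15+40+60=115\,.
\end{equation}
The method of ref.~\cite{Subleading} solves one system with 81 unknowns and one
with $66+115=181$, from at least 262 values of two-loop cuts. In our approach
\begin{equation}
\av X=\sum_{m\ge-1}\ \sum_{i=0}^{4-m}c_{m,i}\,\rho^m\theta^i\,.
\end{equation}
The six coefficients with $m=-1$ follow from \eqn{eq:n1} at six points of the
one-loop box cut. The other 15 follow from \eqns{eq:n0}{eq:five}, with 75 values
of the bubble-box cut.

The coefficient of the one master integral of this diagram can now be given in
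closed form. We use the maximal cut, which respects integration-by-parts
identities and vanishes on diagrams with fewer propagators~\cite{MaxCuts}. Let
$s=(p_1+p_2)^2$, $t=(p_2+p_3)^2$ and $u=-s-t$. On the cut, $q=P+p_1+p_2$ satisfies
$q^2=q\cdot p_2=q\cdot p_3=0$ and $2q\cdot p_1=s-\rho$. Its part in the $D-3$ dimensions
transverse to the external momenta therefore has
\begin{equation}
q_\perp^2=\frac{t\,(s-\rho)^2}{4su}\,.
\end{equation}
The bubble integral contributes $\rho^{(D-4)/2}$, and the transverse measure
contributes $(q_\perp^2)^{(D-5)/2}$. The transverse angles remove odd powers of
$\theta$ and turn $\theta^{2j}$ into $(q_\perp^2)^j(\frac12)_j/(\frac{D-3}2)_j$, where
$(x)_j$ is the Pochhammer symbol. The remaining integral over $0<\rho<s$ is a beta
function. Dividing by the scalar case, we find
\begin{equation}
c_{\text{bubble-box}}=\sum_{m,j}c_{m,2j}\;s^m\Big(\frac{st}u\Big)^j\,
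\frac{(\frac12)_j\,(\frac D2-2)_j\,(\frac D2-1)_m}{(\frac{3D}2-5)_{m+2j}}\,.
\end{equation}
No surface terms with doubled propagators have to be constructed.

\subsection{Limits of the factorization}

One might hope to determine the full subleading pole, surface terms included, from
the cut of $\gamma$ and the leading poles of the ancestors. No theory-independent
formula of this kind exists. Take two charged scalars $\phi$ and $\chi$ coupled to a
photon, and add a contact interaction $G\,j_\phi\cdot j_\chi$ between their currents.
Consider the bubble-box hierarchy with four external $\chi$ particles.

The one-loop box and the diagrams (a)--(d) have only three-point trees, so their
cuts do not depend on $G$. In the two box-triangle diagrams, every closed path
passes through a three-point vertex with an external $\chi$. They admit no $\phi$
loop, so their cuts do not depend on $G$ either. In the bubble-box cut, however,
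the bubble can carry $\phi$, with a $\chi$, a photon and a $\chi$ on the third strand.
For a suitable normalization of $G$, each end tree is then
\begin{equation}
\Big(\frac{e^2}\rho+G\Big)\,(k_1-k_2)\cdot J_{L,R}\,,
\end{equation}
where $J_{L,R}$ is the difference of the two $\chi$ momenta at that end. The other two
trees give a nonzero factor proportional to $e^2t$. The subleading pole thus
contains a term proportional to
\begin{equation}
e^4\,G\,t\,\big[(k_1-k_2)\cdot J_L\big]\big[(k_1-k_2)\cdot J_R\big]\,,
\end{equation}
which none of the leading poles detects. It vanishes at $k=zP$ because
$P\cdot J_{L,R}=0$, in agreement with \eqn{eq:main}.

The assumption on the three-point amplitudes is needed as well. Replace the photon
by a neutral scalar with a cubic coupling $y$ to both $\phi$ and $\chi$, and the
contact term by $G|\phi|^2|\chi|^2$. The same cuts are again independent of $G$, while
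the end trees become $y^2/\rho+G$. The subleading pole now contains a nonzero
constant proportional to $y^4G$, and this survives the average.

\section{Conclusions}\label{sec:conclusions}

We have shown that, in massless gauge theories and gravity, the subleading pole of
a bubble insertion factorizes up to surface terms. It is given by \eqn{eq:main} in
terms of a universal kernel, the cut with one loop fewer, and subtraction terms.
At two loops the surface terms can be bypassed completely, for planar and
non-planar amplitudes at any multiplicity. The resulting representation,
\eqn{eq:amplitude}, has no doubled propagators, and its bubble numerators are
found from separate systems with the variables of a one-loop calculation.

Our results are analytic. We have not implemented the algorithm and make no claim
about its speed or numerical stability. The sunrise rules have not been optimized,
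and they may need more evaluations of the cut than a direct fit, in particular in
the non-planar case. For massive particles, for cubic scalar couplings and for
self-energy insertions with more than one loop, one still has to rely on lower
cuts as in ref.~\cite{Subleading}. A natural next step is to ask whether
multi-collinear splitting functions play the role of $\cP$ for such multi-loop
insertions.

\end{document}
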